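\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\CoNP}{\mathsf{coNP}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\arr}{\textup{ARRIVAL}}
\newcommand{\dbar}{\overline{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\Write}{\textsc{Write}}
\newcommand{\Clear}{\textsc{Clear}}
\DeclareMathOperator{\suc}{succ}

\title{A dichotomy for ARRIVAL with arbitrary junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

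\begin{document}

\begin{abstract}
  In the \arr\ problem, a train runs through a network of alternating
  switches, and we want to know whether it reaches its destination.
  This was recently shown to be decidable in polynomial time. We
  determine how far this tractability extends. Add to the switch any
  finite set of finite-state junctions, in each of which all states are
  mutually reachable. We prove that the resulting problem is in $\Poly$
  if all junctions are abelian, meaning that the numbers of trains
  leaving through their exits do not depend on the order in which the
  entrances are used. In every other case, it is $\PSPACE$-complete. We
  also show that the assumption on the states is needed: without it,
  there are problems of intermediate complexity.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:intro}

Informally, we study the following question.
\begin{quotation}
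  A single train travels through a railway network. Each junction of the
  network has a few entrances, a few exits and a small memory. A fixed
  rule looks at the entrance and the memory, selects the exit, and
  updates the memory.

  For which rules can we efficiently predict whether the train will
  reach a given destination?
\end{quotation}

The best-known rule is that of a \emph{switch}, which has one entrance
and alternates between two exits. It gives the \arr\ problem of Dohrau
et al.~\cite{Dohrau}, who showed membership in $\NP\cap\CoNP$. G\"artner,
Haslebacher and Hoang~\cite{GHH} found a subexponential algorithm, based
on the monotonicity of runs with many trains. Haslebacher~\cite{Has}
reduced the problem to finding a fixed point of an $\ell_1$-contraction.
Very recently, Fan and Kim~\cite{FanKim} proved that \arr\ is in $\Poly$.

\arr\ is a zero-player game. Such games look as if they should be easy,
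and much of the interest in \arr\ came from the tension between this
impression and the lack of an algorithm~\cite{GHH}. Now that there is an
algorithm, it is natural to ask what makes this particular game easy,
and which others share that feature.

On the negative side, some rules are known to be hard. Chalcraft and
Greene~\cite{CG} simulated Turing machines with toy train sets. Ani,
Demaine, Hendrickson and Lynch~\cite{Ani} began a systematic study of
junctions, under the name of deterministic input/output gadgets. They
treated junctions with \emph{two states} in which no exit is shared
between entrances. If such a junction has several nontrivial entrances
and can change its state indefinitely, then prediction is
$\PSPACE$-complete. Demaine, Hearn, Hendrickson and Lynch~\cite{DHHL}
proved a related result for reversible gadgets with interacting tunnels.

On the positive side, networks of switches are examples of the
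\emph{abelian networks} of Bond and Levine~\cite{BL}. A junction is
abelian if reordering the visits to its entrances does not change how
often each exit is used. The known certificates for \arr\ rest on this
property. But the property is strict, and one might expect a slight
dependence on the order to be harmless.

In this paper, we prove that it is never harmless, and that it is the
only obstacle. Call a junction \emph{reusable} if each of its states can
be reached from every other one. For every finite set of reusable
junctions that includes the switch, prediction is in $\Poly$ if all
junctions are abelian, and $\PSPACE$-complete otherwise
(Theorem~\ref{thm:main}). There is no restriction on the number of
states, on shared exits, or on reversibility. Which case applies can be
read off from the transition tables.

The main step is a hardness proof that works for every non-abelian
junction. An exchange of two visits leaves one exit of the junction ahead
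of schedule. Switches can turn this lead into any number of further
exchanges at other junctions. We use this to store and copy bits, and we
then arrange for the junction and the switches to return exactly to their
initial states, so that they can be used exponentially often.

The algorithm for abelian junctions restricts the number of visits to
each entrance to a coarse grid, and solves the coarse problem
fractionally. The answer is exact unless some true number of visits lies
inside a grid interval used by the solution. Splitting those intervals
can be necessary only polynomially often. The underlying $\ell_1$
inequality is Haslebacher's~\cite{Has}. Our proof does not rely
on~\cite{FanKim}, but for networks of switches alone the result is
theirs, and we claim no novelty for whatever the methods have in common.

The classification has two hypotheses. We show that reusability cannot be
dropped: there is a three-state junction for which prediction is
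$\NP$-hard and in $\Poly^{\NP}$. We leave open what happens if the switch
is not available. The hardness results of~\cite{Ani} do not need the
switch, so they are not special cases of ours.

\section{ARRIVAL WITH JUNCTIONS}
\label{sec:prelim}

\begin{definition}[Junction]
  A \emph{junction} $J=(Q,A,E,\delta,\omega)$ consists of finite nonempty
  sets of \emph{states} $Q$, \emph{entrances} $A$ and \emph{exits} $E$,
  and of two functions $\delta:Q\times A\to Q$ and
  $\omega:Q\times A\to E$. A train that uses entrance $a$ in state $q$
  leaves through $\omega(q,a)$ and changes the state to $\delta(q,a)$.
\end{definition}

The \emph{switch} has one entrance, two exits called even and odd, and
two states. The state names the next exit and flips at every visit.

Let $\Gamma$ be a fixed finite set of junctions. A
\emph{$\Gamma$-instance} has a finite set $V$ of vertices. Each $v\in V$
carries a junction $(Q_v,A_v,E_v,\delta_v,\omega_v)\in\Gamma$ and an
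initial state $q_v\in Q_v$. The \emph{ports} of $v$ are the elements of
$I_v=\{v\}\times A_v$, and $I$ is the set of all ports. The instance also
has an origin $o\in I$, two destinations $d,\dbar\notin I$, and a
successor $\suc(v,e)\in I\cup\{d,\dbar\}$ for every $v\in V$ and
$e\in E_v$. The train moves according to Algorithm~\ref{algo:run}.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{a $\Gamma$-instance}
\KwOut{$d$ or $\dbar$, unless the train runs forever}
$q[v]\gets q_v$ for all $v\in V$\;
$i\gets o$\;
\While{$i\in I$}{
  $(v,a)\gets i$\;
  $i\gets\suc(v,\omega_v(q[v],a))$\;
  $q[v]\gets\delta_v(q[v],a)$\;
}
\Return{$i$}
\caption{Run Procedure}
\label{algo:run}
\end{algorithm}

$\arr(\Gamma)$ is the problem of deciding whether
Algorithm~\ref{algo:run} (Run Procedure) returns $d$. If $\Gamma$ consists
of the switch alone, this is \arr.

\begin{lemma}\label{lem:length}
  If Algorithm~\ref{algo:run} (Run Procedure) terminates, then it does so
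  within $N:=|I|\prod_{v\in V}|Q_v|$ iterations. In particular,
  $\arr(\Gamma)\in\PSPACE$.
\end{lemma}

\begin{proof}
  There are $N$ possible values of $(i,q)$ at the start of an iteration,
  and the run is periodic once a value repeats. The first $N$ iterations
  can be simulated in polynomial space.
\end{proof}

\subsection{Abelian junctions}

Suppose that a junction starts in state $q$, and that its entrances are
used in the order given by a word $\alpha\in A^*$. We write
$q\cdot\alpha$ for the final state. The vector $c(q,\alpha)\in\N_0^E$
records how often each exit was taken. Thus
\begin{equation}\label{eq:concat}
  c(q,\alpha\alpha')=c(q,\alpha)+c(q\cdot\alpha,\alpha').
\end{equation}

\begin{definition}[Abelian, reusable]
  A junction is \emph{abelian} if $c(q,\alpha)=c(q,\alpha')$ for every
  state $q$ and all words $\alpha,\alpha'$ that are rearrangements of each
  other. It is \emph{reusable} if for all states $q,q'$ there is a word
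  $\alpha$ with $q\cdot\alpha=q'$.
\end{definition}

Every junction with one entrance is abelian. For an example with two
entrances, let $Q=\{0,1,2\}$, let entrance $a\in\{1,2\}$ add $a$ to the
state modulo $3$, and let the exit tell whether there was a carry. A
non-abelian example is the \emph{buffer}, with $Q=A=E=\{0,1\}$,
$\delta(q,a)=a$ and $\omega(q,a)=q$. It reports the entrance used at the
previous visit. In the buffer, a reordering changes each exit count by at
most one.

Every rearrangement is a sequence of exchanges of adjacent letters. By
\eqref{eq:concat}, a junction is therefore abelian if and only if
\begin{equation}\label{eq:swap}
  c(q,abw)=c(q,baw)\qquad\text{for all } q\in Q,\ a,b\in A,\ w\in A^*.
\end{equation}
Equivalently, $c(q,ab)=c(q,ba)$ always holds, and the states $q\cdot ab$
and $q\cdot ba$ produce the same exits on every word. This can be tested
by automaton minimization. It also shows that our definition agrees with
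that of~\cite{BL} once indistinguishable states are merged.

\begin{theorem}[Dichotomy]\label{thm:main}
  Let $\Gamma$ be a finite set of reusable junctions that contains the
  switch. If all junctions in $\Gamma$ are abelian, then $\arr(\Gamma)$ is
  in $\Poly$. Otherwise, $\arr(\Gamma)$ is $\PSPACE$-complete.
\end{theorem}

The two halves are Theorems~\ref{thm:abelian} and~\ref{thm:hard} below.

\section{POLYNOMIAL ALGORITHM FOR ABELIAN JUNCTIONS}
\label{sec:abelian}

In this section, all junctions in $\Gamma$ are abelian. We fix a
$\Gamma$-instance with $n=|I|$ ports.

\subsection{The idea}

If we know how often each port is entered, then we know how often each
exit is taken. The true numbers of visits satisfy flow conservation, but
they may be exponentially large. We therefore allow only a short list of
values at each port, and we let a port mix two neighboring values of its
list. Flow conservation can then be achieved in expectation
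(Lemma~\ref{lem:compute}). Such a solution reveals the destination,
unless at some port the true number lies strictly between the two mixed
values (Lemma~\ref{lem:exact}). We cannot recognize this event. However,
if we keep inserting midpoints, it can occur only in a minority of the
rounds.

\subsection{Counting trains}

Let $M=2^L$ be the smallest power of two that exceeds the number $N$ of
Lemma~\ref{lem:length}, so $L=O(n)$. We modify the run by sending the
train directly to $\dbar$ as soon as it enters some port for the $M$-th
time. The modified run always terminates, and by Lemma~\ref{lem:length}
it ends at $d$ if and only if the original run does. Let $t$ be its
destination, and let $h_i\in\{0,\ldots,M\}$ be the number of times that it
enters port $i$.

All vectors below are indexed by $I\cup\{d,\dbar\}$, with missing entries
read as zero. We write $\one_i$ for the $i$-th unit vector.

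For $v\in V$ and $x\in\{0,\ldots,M\}^{I_v}$, we define a vector $F_v(x)$ as
follows. Starting in state $q_v$, send $\min(x_i,M-1)$ trains into each
port $i\in I_v$, and move each of them to the successor of its exit. For
every $i$ with $x_i=M$, put one more train at $\dbar$. Then $F_v(x)$ counts
the trains at each port and destination. The order of the trains is
irrelevant, since the junction is abelian. We can compute $F_v(x)$ in
polynomial time by treating the ports one after another, using repeated
squaring for each. For $x\in\{0,\ldots,M\}^I$, let
$F(x)=\sum_{v\in V}F_v(x|_{I_v})$.

We have $F_v(0)=0$, and $F_v(x+\one_i)-F_v(x)$ is a unit vector, because
the additional train may be sent last. Hence each $F_v$ is monotone, and
\begin{equation}\label{eq:l1}
  \norm{F(x)}=\norm{x},\qquad \norm{F(x)-F(x')}\le\norm{x-x'}.
\end{equation}
Counting the arrivals at each port and destination in the modified run
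gives
\begin{equation}\label{eq:run}
  \one_o+F(h)-h=\one_t.
\end{equation}

\subsection{Mixed flows}

A \emph{grid} $T$ consists of one set $T_i$ for each port $i$, where
$\{0,M\}\subseteq T_i\subseteq\{0,\ldots,M\}$.

\begin{definition}[Mixed flow]\label{def:mixed}
  For each $v\in V$, let $\mu_v$ be a probability distribution on
  $\prod_{i\in I_v}T_i$. Let $X$ be the random vector whose parts
  $X|_{I_v}$ are drawn independently from the $\mu_v$. The distributions
  form a \emph{mixed flow} on $T$ if
  \begin{itemize}
  \item[(a)] each $X_i$ takes either one value or two consecutive values
    of $T_i$;
  \item[(b)] the \emph{surplus} $y:=\one_o+\Ex F(X)-\Ex X$ is nonnegative.
  \end{itemize}
  The mixed flow is \emph{complete} if $y_i=0$ for all $i\in I$. It
  \emph{straddles} port $i$ if $\min X_i<h_i<\max X_i$, where minimum and
  maximum range over the values of positive probability.
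\end{definition}

By \eqref{eq:l1}, the entries of the surplus sum to $1$.

\begin{lemma}\label{lem:exact}
  A complete mixed flow that straddles no port has surplus $\one_t$.
\end{lemma}

\begin{proof}
  By assumption, no $X_i-h_i$ takes both positive and negative values, so
  $\Ex\norm{X-h}=\norm{\Ex X-h}$. Subtracting \eqref{eq:run} from the
  definition of $y$ yields
  \[
    \Ex F(X)-F(h)=(\Ex X-h)+(y-\one_t).
  \]
  The first term on the right is supported on $I$, and the second on
  $\{d,\dbar\}$. With \eqref{eq:l1}, we get
  \[
    \norm{\Ex X-h}+\norm{y-\one_t}
    \le\Ex\norm{F(X)-F(h)}\le\Ex\norm{X-h}=\norm{\Ex X-h}.
  \]
  Hence $y=\one_t$.
\end{proof}

\begin{lemma}\label{lem:compute}
  Given a grid $T$, a complete mixed flow on $T$ can be computed in time
  polynomial in $n$ and $\max_i|T_i|$.
\end{lemma}

\begin{proof}
  We start with $X=0$, which is a mixed flow with surplus $\one_o$. While
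  the mixed flow is not complete, we perform the following step.

  Consider a port $i\in I_v$, and let $\ell_i=\min X_i$. We have
  $\ell_i<M$, since otherwise $y_{\dbar}\ge1$ and the flow would be
  complete. Let $p^i$ be the lexicographically smallest point in the
  support of $\mu_v$ whose $i$-th coordinate is $\ell_i$. Obtain
  $\hat p^i$ from $p^i$ by raising this coordinate to the next value in
  $T_i$. Moving probability $\beta_i$ from $p^i$ to $\hat p^i$ adds
  $\beta_i\Delta^i$ to the surplus, where
  \[
    \Delta^i=F_v(\hat p^i)-F_v(p^i)-(\hat p^i-p^i).
  \]
  By monotonicity, only the $i$-th entry of $\Delta^i$ can be negative.
  We compute an optimal vertex of the linear program
  \begin{equation}\label{eq:lp}
  \begin{array}{lrcll}
    \text{maximize} & \sum_{i\in I}\beta_i \\[2pt]
    \text{subject to} & \beta &\ge& 0,\\[2pt]
    & y+\sum_{i\in I}\beta_i\Delta^i &\ge& 0,\\[2pt]
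    & \sum_{i\in I_v:\,p^i=p}\beta_i &\le& \mu_v(p),
      & v\in V,\ p\in\{p^i:i\in I_v\},
  \end{array}
  \end{equation}
  whose feasible region is bounded and contains $0$. Then we carry out
  all $n$ moves simultaneously. Condition (b) of
  Definition~\ref{def:mixed} is preserved by the constraints. Condition
  (a) is preserved because the only move that changes coordinate $i$ takes
  it from $\ell_i$ to the next value in $T_i$.

  Next, we bound the number of steps. Suppose that the new surplus is
  positive at some port $i$. Then one of the constraints in the last line
  of \eqref{eq:lp} is tight, as we could otherwise increase $\beta_i$. Let
  it belong to the vertex $v$ and the point $p$. By the choice of the
  points $p^j$, no other point in the support of $\mu_v$ is componentwise
  at most $p$. Probability only moves upwards, so this remains true
  forever, and $p$ receives no probability in this step or any later one.
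  Since the constraint is tight, $p$ leaves the support for good. Thus
  there are at most $1+\sum_{v\in V}\prod_{i\in I_v}|T_i|$ steps. This is
  polynomial, because $|I_v|$ is bounded for fixed $\Gamma$.

  It remains to bound the size of the numbers. The constraint matrix of
  \eqref{eq:lp} has $n$ columns and integer entries of absolute value at
  most $M$. Its right-hand sides are integer combinations of the current
  probabilities. By Cramer's rule, a step multiplies the common
  denominator of the probabilities by at most $n!\,M^n$. So all numbers
  have polynomially many bits, and each step takes polynomial
  time~\cite{Schrijver}.
\end{proof}

\subsection{The Refinement Procedure}

Algorithm~\ref{algo:refine} combines the two lemmas.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{a $\Gamma$-instance with abelian junctions}
\KwOut{whether the train reaches $d$}
$T_i\gets\{0,M\}$ for all $i\in I$\;
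\For{$2nL+1$ rounds}{
  compute a complete mixed flow on $T$, with random vector $X$ and surplus $y$\;
  record the vote YES if $y=\one_d$, and the vote NO otherwise\;
  \For{$i\in I$ with $\max X_i-\min X_i\ge2$}{
    insert $(\min X_i+\max X_i)/2$ into $T_i$\;
  }
}
\Return{the majority vote}
\caption{Refinement Procedure}
\label{algo:refine}
\end{algorithm}

\begin{theorem}\label{thm:abelian}
  If $\Gamma$ is a finite set of abelian junctions, reusable or not, then
  $\arr(\Gamma)\in\Poly$.
\end{theorem}

\begin{proof}
  Consecutive values of $T_i$ always differ by a power of two, so the
  inserted midpoints are integers. We have $|T_i|\le2nL+3$ throughout.
  By Lemma~\ref{lem:compute}, Algorithm~\ref{algo:refine} (Refinement
  Procedure) runs in polynomial time.

  If the mixed flow of some round straddles port $i$, then this round
  halves the interval between consecutive values of $T_i$ that has $h_i$
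  in its interior. This interval initially has length $2^L$, and an
  interval of length $1$ has no integer in its interior. So each port is
  straddled in at most $L$ rounds. In at least $nL+1$ rounds, no port is
  straddled, and by Lemma~\ref{lem:exact} these rounds vote correctly.
\end{proof}

\section{HARDNESS FOR NON-ABELIAN JUNCTIONS}
\label{sec:hard}

In this section, $J=(Q,A,E,\delta,\omega)$ is a fixed reusable junction
that is not abelian. We build networks from switches and copies of $J$.

\subsection{The idea}

A central \emph{hub} sends the train on a fixed cyclic list of errands,
and after each errand the train returns to the hub. There is only one
train, but it is convenient to speak of each passage as a separate one.

To store a bit, we feed a copy of $J$ one of two words that differ by an
exchange of two adjacent letters. Depending on the bit, some exit has then
been taken more or less often. Behind this exit, we place a device that
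counts trains and diverts certain prescribed ones. When the hub sends
further trains into the device, the diverted ones appear earlier or later,
depending on the bit. Such a train can supply one of the two exchanged
letters for another copy of $J$, while the hub supplies the other letter.
This copies the bit, and it can be done as often as we like.

The difficulty is to undo all this, since $J$ need not have a word that
resets it. We restore $J$ by repeating the exchange, and we restore the
counting device by repeating the opposite exchange equally often. Both
need access to the bit that is being erased. For this reason, we simulate
a reversible computation.

\subsection{Routers and counters}

We need two standard constructions from switches;
see~\cite{Dohrau,FGMS,Ani} for their use in this context. A \emph{target}
is a port or a destination.

A \emph{router} for a list of $k$ targets sends its first train to the
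first target, its second train to the second target, and so on
cyclically. Take a complete binary tree of switches with $2^j$ outgoing
exits, where $j=\lceil\log_2k\rceil$. Successive trains leave through
these exits in a fixed cyclic order. Connect the first $k$ exits in this
order to the targets, and the others back to the root. This uses fewer
than $2k$ switches. For $k=1$, the router is just a track to its target.
We can start a router at any position of its list by choosing the initial
states accordingly.

A \emph{counter} is a chain of $s$ switches. The even exit of each switch
leads to a common target, and the odd exit leads to the next switch. The
odd exit of the last switch leads to an \emph{overflow} target. The states
are the binary digits of a number that each train increases by one. For
any $k\in\{1,\ldots,2^s\}$, we can start at the number $2^s-k$. Then the
first $k-1$ trains go to the common target, and the $k$-th train goes to
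the overflow target.

The hub is a router. Its list will consist of ports of copies of $J$ and
of the entrances of other routers and counters.

\subsection{Registers}

\begin{lemma}\label{lem:words}
  There are a state $r$, entrances $a\ne b$, words $u,w,z$ and an integer
  $K\ge1$ such that the words $P_1=uabw$ and $P_0=ubaw$ satisfy
  \begin{itemize}
  \item[(i)] $c(r,P_0)\ne c(r,P_1)$;
  \item[(ii)] $r\cdot(P_xz)^K=r$ for $x=0$ and $x=1$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Since \eqref{eq:swap} fails, there are $q,a,b,w$ with
  $c(q,abw)\ne c(q,baw)$, and clearly $a\ne b$. Choose a word $z$ for
  which the set $S=Q\cdot z$ is as small as possible. For every word
  $\alpha$, the set $S\cdot\alpha z$ is contained in $S$. It equals
  $Q\cdot z\alpha z$, so it has at least $|S|$ elements. Hence $\alpha z$
  permutes $S$. Let $K=|S|!$ and pick any $r\in S$. As $J$ is reusable,
  there is a word $u$ with $r\cdot u=q$. Now (i) follows from
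  \eqref{eq:concat}, and (ii) holds because $P_xz$ permutes $S$.
\end{proof}

For a bit $x$, define the \emph{closing word}
\[
  C_x=z\,(P_xz)^{K-1}\,(P_{1-x}z)^K .
\]
Then $P_xC_x=(P_xz)^K(P_{1-x}z)^K$. By (ii) and \eqref{eq:concat},
\begin{equation}\label{eq:balance}
  r\cdot P_xC_x=r,\qquad
  c(r,P_xC_x)=c\bigl(r,(P_0z)^K\bigr)+c\bigl(r,(P_1z)^K\bigr)=:c^*,
\end{equation}
and $c^*$ does not depend on $x$.

The vectors $c(r,P_0)$ and $c(r,P_1)$ are different and have the same sum.
So for each $\sigma\in\{0,1\}$ there is an exit $e_\sigma$ that is taken
more often on $P_\sigma$ than on $P_{1-\sigma}$, and $e_0\ne e_1$. Let
\[
  \lambda_\sigma=c(r,P_\sigma)_{e_\sigma},\qquad
  g_\sigma=\lambda_\sigma-c(r,P_{1-\sigma})_{e_\sigma}\ge1 .
\]

\begin{definition}[Register]
  A \emph{register} consists of a copy of $J$ and two routers $Y_0,Y_1$.
  Exit $e_\sigma$ leads to $Y_\sigma$, and all other exits lead to the
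  hub.

  For each $\sigma$, the register has a prescribed number
  $\rho_\sigma\ge0$ of \emph{$\sigma$-reads}, numbered from $0$, each with
  its own \emph{signal target}. The list of $Y_\sigma$ has length
  $c^*_{e_\sigma}+\rho_\sigma(g_\sigma+1)$. For $0\le j<\rho_\sigma$, its
  entry at position
  \[
    \lambda_\sigma+1+j(g_\sigma+1)
  \]
  is the signal target of the $j$-th $\sigma$-read. All other entries are
  the hub.

  To perform a $\sigma$-read, the hub sends one train to $Y_\sigma$ (the
  \emph{first half}), and at some later time $g_\sigma$ more trains (the
  \emph{second half}).
\end{definition}

The stated positions exist because $c^*_{e_\sigma}\ge\lambda_\sigma$. A
register is \emph{empty} if its junction is in state $r$ and both routers
are at the start of their lists. It \emph{holds} $x$ if the word that its
junction has received since the register was last empty is $P_x$.

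\begin{lemma}\label{lem:register}
  Suppose that the junction of an empty register receives $P_x$. Then, for
  each $\sigma$, all $\sigma$-reads are performed one after another, while
  no train enters the junction. Finally, the junction receives $C_x$. Then
  the following statements hold.
  \begin{itemize}
  \item[(i)] Each $\sigma$-read sends exactly one train to its signal
    target. This happens in the first half if $x=\sigma$, and in the
    second half otherwise.
  \item[(ii)] All other trains that leave the register go to the hub.
  \item[(iii)] At the end, the register is empty.
  \end{itemize}
\end{lemma}

\begin{proof}
  Fix $\sigma$ and omit it from the notation. Number the trains entering
  $Y$ from $1$, and call the numbers $\pi_j=\lambda+1+j(g+1)$ with
  $0\le j<\rho$ \emph{marked}. The word $P_x$ contributes $\lambda$ trains
  if $x=\sigma$, and $\lambda-g$ trains otherwise. None of them is marked.
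  The $j$-th read consists of the trains $\pi_j,\ldots,\pi_j+g$ in the
  first case, and of the trains $\pi_j-g,\ldots,\pi_j$ in the second case.
  Either range contains exactly one marked number, namely $\pi_j$. It is
  the first train of the read in the first case, and the last one in the
  second case. As $g\ge1$, this proves (i).

  After the reads, no marked number is left. By \eqref{eq:balance}, the
  word $C_x$ brings the total number of trains to $c^*_e+\rho(g+1)$, the
  length of the list, and it returns the junction to state $r$. This
  proves (ii) and (iii).
\end{proof}

\subsection{Writing and clearing}

A \emph{literal} is a statement ``$R$ holds $\sigma$'' about a register
$R$. A \emph{condition} is a conjunction or a disjunction of one or two
literals about distinct registers. We evaluate a condition only when each
of its registers holds a bit. Its negation is then again a condition.

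Let $\varphi$ be a condition, and let $R'$ be a register that does not
occur in it. A \emph{controlled exchange} at $R'$ is built as follows. For
each literal ``$R$ holds $\sigma$'' of $\varphi$, we allocate a new
$\sigma$-read of $R$. The signal target of these reads is a new router
$Z$, whose list has one entry per literal. If $\varphi$ is a disjunction,
the first entry is entrance $a$ of $R'$. If $\varphi$ is a conjunction,
the last entry is entrance $a$ of $R'$. The other entry, if there is one,
is the hub. The hub performs the first halves of the reads, then sends one
train to entrance $b$ of $R'$, and then performs the second halves.

\begin{lemma}\label{lem:exchange}
  If the reads behave as in Lemma~\ref{lem:register}, then a controlled
  exchange feeds $R'$ the word $ab$ if $\varphi$ is true, and the word $ba$
  otherwise. Afterwards, $Z$ is again at the start of its list.
\end{lemma}

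\begin{proof}
  The router $Z$ receives one train per literal, so it completes its list
  and sends exactly one train to $a$. The number of trains that reach $Z$
  before $b$ is used equals the number of true literals. Hence the first
  of them precedes $b$ if and only if some literal is true, and the last
  one precedes $b$ if and only if all literals are true.
\end{proof}

The use of a switch to compare two signals in this way is familiar from
lower bounds for \arr~\cite{Manuell}.

We now define two operations. In both, $R'$ does not occur in $\varphi$,
and $x\in\{0,1\}$ is the truth value of $\varphi$.
\begin{itemize}
\item $\Write(R',\varphi)$ is applied to an empty register and feeds it
  $P_x$. The hub supplies the letters of $u$, performs an exchange
  controlled by $\varphi$, and supplies the letters of $w$.
\item $\Clear(R',\varphi)$ is applied to a register that holds this very
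  bit $x$ and has had all its reads. It feeds the register $C_x$. Each
  factor $P_x$ is produced as above, each factor $P_{1-x}$ is produced in
  the same way from $\neg\varphi$, and the hub supplies the factors $z$.
\end{itemize}
Each operation adds a constant number of entries to the list of the hub.
These entries do not depend on the stored bits.

\subsection{Reversible iteration}

The next lemma is a form of Bennett's reversible
simulation~\cite{Bennett}. We include the proof to get the exact statement
that we need.

\begin{lemma}\label{lem:iteration}
  The following problem is $\PSPACE$-hard. Given Boolean circuits for a
  bijection $\Phi$ of $\{0,1\}^m$ and for its inverse, a string
  $x^0\in\{0,1\}^m$, and an integer $s\ge1$ in unary, decide whether the
  first bit of $\Phi^{2^s-1}(x^0)$ is $1$.
\end{lemma}

\begin{proof}
  Consider a polynomial-space Turing machine that decides a given
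  language, and fix an input. Encode configurations by $k$ bits, with $k$
  polynomial, such that the first bit marks the accepting ones. Let
  $f:\{0,1\}^k\to\{0,1\}^k$ be a polynomial-time function that performs
  one step and fixes halting configurations. The answer is the first bit
  of $f^{2^k}$ of the initial configuration.

  We use $k$-bit variables $\mathit{In},\mathit{Out},W_1,\ldots,W_k$. For
  distinct variables $U,U'$ that are not among $W_1,\ldots,W_j$, we define
  a sequence $\Pi_j(U,U')$ of $3^j$ assignments. The sequence
  $\Pi_0(U,U')$ is the single assignment $U'\gets U'\oplus f(U)$, and
  $\Pi_j(U,U')$ is the concatenation of
  \[
    \Pi_{j-1}(U,W_j),\qquad\Pi_{j-1}(W_j,U'),\qquad\Pi_{j-1}(U,W_j).
  \]
  By induction, if $W_1,\ldots,W_j$ are zero, then the overall effect of
  $\Pi_j(U,U')$ is $U'\gets U'\oplus f^{2^j}(U)$.

  Number the assignments of $\Pi_k(\mathit{In},\mathit{Out})$ from $0$. For
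  $\tau<3^k$, let $\theta_\tau$ be the $\tau$-th one, and for larger $\tau$
  let $\theta_\tau$ be the identity. Each $\theta_\tau$ is an involution,
  and it can be found in polynomial time from the ternary digits of
  $\tau$. Let $s=2k$. The map $\Phi$ acts on the variables together with an
  $s$-bit number $\tau$. It applies $\theta_\tau$ and then increases $\tau$
  by one modulo $2^s$. Its inverse decreases $\tau$ and then applies
  $\theta_\tau$. Circuits for both can be constructed in polynomial time.

  In $x^0$, the variable $\mathit{In}$ is the initial configuration, and
  everything else is zero. Since $2^s-1\ge3^k$, the variable
  $\mathit{Out}$ holds the final configuration after $2^s-1$ applications
  of $\Phi$. We order the bits so that its first bit comes first.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:hard}
  If a finite set $\Gamma$ of junctions contains the switch and a reusable
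  junction that is not abelian, then $\arr(\Gamma)$ is
  $\PSPACE$-complete. Hardness holds even for instances in which the train
  is guaranteed to reach $d$ or $\dbar$.
\end{theorem}

\begin{proof}
  Membership is Lemma~\ref{lem:length}. For hardness, we reduce from the
  problem in Lemma~\ref{lem:iteration}. We may assume that both circuits
  consist of NOR gates with one or two distinct inputs, and that all
  outputs are gates. We use registers $R_1,\ldots,R_m$ and
  $R'_1,\ldots,R'_m$, and one register for each gate. The $R_i$ serve as
  inputs of the circuit for $\Phi$, and the $R'_i$ as inputs of the circuit
  for $\Phi^{-1}$. The condition of a gate says that all its inputs hold
  $0$. To \emph{evaluate} a circuit, we apply \Write\ to its gates in
  topological order, each with its own condition. To \emph{unevaluate} it,
  we apply \Clear\ with the same conditions in the reverse order.

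  One pass through the list of the hub is a \emph{round}. It consists of
  four stages.
  \begin{enumerate}
  \item Perform a $1$-read of $R_1$ whose signal target is a counter with
    overflow target $d$. Between the two halves of this read, send one
    train to a second counter with overflow target $\dbar$. Both counters
    overflow at their $2^s$-th train and return the earlier ones to the
    hub.
  \item Evaluate the circuit for $\Phi$. For each $i$, perform
    $\Write(R'_i,\text{``output $i$ holds $1$''})$. Unevaluate the circuit.
  \item Evaluate the circuit for $\Phi^{-1}$. For each $i$, perform
    $\Clear(R_i,\text{``output $i$ holds $1$''})$. Unevaluate the circuit.
  \item For each $i$, perform $\Write(R_i,\text{``$R'_i$ holds $1$''})$ and
    then $\Clear(R'_i,\text{``$R_i$ holds $1$''})$.
  \end{enumerate}

  Every register is written once and cleared once per round, and all its
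  reads lie between a \Write\ and the next \Clear. For $R_i$, this period
  extends from stage 4 to stage 3 of the next round. We number the
  $\sigma$-reads of a register in their order of occurrence within this
  period. This fixes the numbers $\rho_\sigma$ and the lists of all
  routers. The network has polynomial size and can be constructed in
  polynomial time.

  The origin is the entrance of the hub. We initialize $R_i$ as if it had
  received $P_{x^0_i}$ and then undergone its reads of stage 4; this
  determines the state of its junction and the positions of its two
  routers. All other registers are empty, and all other routers are at the
  start of their lists.

  Suppose that at the start of a round the $R_i$ hold a string $x$, with
  their routers in the positions just described, and that all other
  registers are empty. We go through the operations in order. As long as
  all earlier operations have had their intended effect, every register
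  has been treated as in Lemma~\ref{lem:register}. So the reads of the
  current operation behave as stated there, and by
  Lemma~\ref{lem:exchange} the register being written or cleared receives
  the intended word. The trains that pass through it return to the hub, by
  Lemma~\ref{lem:register}~(ii).

  We still have to check that each \Clear\ uses a condition whose value is
  the stored bit. For a gate, this holds because its inputs have not
  changed since it was written. After stage 2, the $R'_i$ hold $\Phi(x)$.
  So the outputs in stage 3 hold $\Phi^{-1}(\Phi(x))=x$, as required for
  clearing the $R_i$. In stage 4, $R_i$ and $R'_i$ hold the same bit. Thus,
  unless a counter overflows, the round ends in the situation in which it
  began, with $\Phi(x)$ in place of $x$.

  Each counter receives exactly one train per round. Hence round number
  $2^s$ is reached, and at its start the $R_i$ hold $\Phi^{2^s-1}(x^0)$. If
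  $R_1$ holds $1$, the first half of the read in stage 1 takes the train to
  $d$. Otherwise, the second counter is visited first, and the train goes
  to $\dbar$.
\end{proof}

\section{JUNCTIONS THAT WEAR OUT}
\label{sec:fuse}

Theorems~\ref{thm:abelian} and~\ref{thm:hard} together prove
Theorem~\ref{thm:main}. In this section, we show that the dichotomy does
not extend to junctions that are not reusable, unless $\Poly=\NP$ or
$\Poly^{\NP}=\PSPACE$. We first observe that abelian runs can be inspected
at any moment.

\begin{lemma}\label{lem:inspect}
  Let $\Gamma$ be a finite set of abelian junctions. Given a
  $\Gamma$-instance, a port $i$ and an integer $k\ge1$ in binary, we can
  decide in polynomial time whether the train enters $i$ at least $k$
  times. If so, we can also compute how often each other port has been
  entered by the time of the $k$-th entry.
\end{lemma}

\begin{proof}
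  Redirect all tracks that lead to $d$ to $\dbar$. In front of $i$, insert
  a counter that passes trains on to $i$ and overflows to $d$ at the $k$-th
  train. The train reaches $d$ in the new instance if and only if it enters
  $i$ at least $k$ times in the old one. Theorem~\ref{thm:abelian} decides
  this. In the positive case, Lemma~\ref{lem:length} shows that the
  required numbers have polynomially many bits. For a port $j\ne i$, insert
  a second counter in front of $j$ that overflows to $\dbar$ at the $k'$-th
  train. Now $d$ is reached if and only if $j$ has been entered fewer than
  $k'$ times by the moment in question. We apply binary search to $k'$.
\end{proof}

A \emph{fuse} has entrances $a,b$, exits $a',b'$ and \emph{alarm}, and the
states \emph{idle}, \emph{armed} and \emph{spent}. A train entering at $b$
leaves through $b'$ and makes the fuse idle, unless it is spent. A train
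entering at $a$ leaves through $a'$ and arms an idle fuse, with one
exception: if the fuse is already armed, the train takes the alarm exit,
and the fuse becomes spent. A spent fuse stays spent.

\begin{theorem}\label{thm:fuse}
  If $\Gamma$ consists of the switch and the fuse, then $\arr(\Gamma)$ is
  $\NP$-hard and in $\Poly^{\NP}$.
\end{theorem}

\begin{proof}
  For hardness, we use the encoding of Stockmeyer and Meyer~\cite{SM}.
  Given a 3-CNF formula with $m\ge1$ clauses, let a positive integer $\tau$
  represent the assignment in which the $j$-th variable is true if and only
  if the $j$-th prime divides $\tau$. Every assignment is represented. The
  truth value of a clause is periodic in $\tau$, with a period of
  polynomial size.

  We use a hub, a router for each clause, another router $Y$, and one fuse
  that is initially armed. In each round, the hub sends one train to each
  clause router, then one train to $b$, and then another train to each
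  clause router. Of its two trains in round $\tau$, a clause router sends
  one to $Y$ and the other to the hub. The first one goes to $Y$ if and
  only if $\tau$ satisfies the clause. The list of $Y$ has $m$ entries; the
  last one is $a$, and the others are the hub. The exits $a'$ and $b'$ lead
  to the hub, and the alarm exit leads to $d$. If $\tau$ violates a clause,
  the fuse receives $ba$ in round $\tau$ and is armed again afterwards. If
  $\tau$ satisfies all clauses, the fuse receives $a$ first, and the train
  goes to $d$. So $d$ is reached if and only if the formula is satisfiable.

  For the upper bound, replace every fuse by a one-state junction that
  connects $a$ to $a'$ and $b$ to $b'$. The run of this abelian instance
  agrees with the true run up to the first alarm. Consider the $k$-th entry
  into port $a$ of a fuse that is not spent, in the abelian run. Call it
  \emph{critical} if $k\ge2$ and $b$ has not been entered since the previous
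  entry into $a$, or if $k=1$, the fuse is initially armed, and $b$ has not
  been entered at all. The first alarm occurs at the earliest critical
  entry. Given the fuse and $k$, Lemma~\ref{lem:inspect} lets us test
  whether the entry is critical, and compute the step at which it occurs.
  By binary search with an $\NP$ oracle, we find the earliest critical entry
  within the first $N$ steps, where $N$ is the bound of
  Lemma~\ref{lem:length} for the true instance.

  If there is none, then both runs agree for $N$ steps. Neither of them can
  terminate later than that, so Theorem~\ref{thm:abelian} gives the answer.
  Otherwise, we compute all states after the alarm with
  Lemma~\ref{lem:inspect}. The state of a switch follows from the parity of
  its number of visits. The state of another unspent fuse follows from the
  entrance used last, if any, and we find this by comparing its current
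  number of $b$-entries with the number at its last $a$-entry. We then
  continue from the successor of the alarm exit. Each alarm spends a fuse,
  so we repeat this at most $|V|$ times.
\end{proof}

\end{document}
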